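# The Dirichlet problem for the generalized sine-Gordon equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that initial data and a single boundary value determine a unique solution of the integrable generalized sine-Gordon equation in laboratory coordinates on the half-line, and that this solution persists until it breaks. It is recovered, without any further integration, from two values of the solution of a pole-free $2\times2$ Riemann–Hilbert problem. Small data give global solutions, while some smooth data give solutions that are never twice differentiable.

## 1 Introduction

The subject of this paper is the equation

$$u_{xx}-u_{tt}=\bigl(1-(\partial_x+\partial_t)^2\bigr)\sin u \tag{1.1}$$

for a real function $u$ in the half-strip $\Omega_T=[0,\infty)\times[0,T]$. The substitution $x=\xi+\eta$, $t=\xi-\eta$ turns it into

$$u_{\xi\eta}=(1-\partial_\xi^2)\sin u, \tag{1.2}$$

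an integrable deformation of the sine-Gordon equation found by Fokas (1995). Sakovich and Sakovich (2007) related (1.2) to the sine-Gordon equation itself. Lenells and Fokas (2010) gave a Lax pair and treated the problem on the line, and Matsuno (2010) constructed multisolitons.

Lenells (2009) applied the method of Fokas (1997) to (1.1) in $\Omega_T$ and represented solutions through a Riemann–Hilbert (RH) problem. His theorem assumes that a smooth solution exists, that both $u(0,t)$ and $u_x(0,t)$ are known, that $\cos u(0,t)\ne-1$, and that two spectral functions have finitely many zeros, all simple and distinct. After the RH problem, one must still solve a Riccati equation and perform two quadratures. We know of no later work on this half-line problem.

Here we remove these assumptions and these extra steps. We prescribe only

$$u(x,0)=u_0(x),\qquad u_t(x,0)=u_1(x),\qquad u(0,t)=g_0(t). \tag{1.3}$$

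A *solution in $\Omega_T$* is a function $u\in C^1(\Omega_T)$ that satisfies (1.3), satisfies (1.1) in the sense of distributions, and has $u_x+u_t\to0$ as $x\to\infty$, uniformly in $t$. With $v_0=u_0'+u_1$, we assume throughout:

- **(A1)** $u_0,g_0\in C^1[0,\infty)$, $u_1\in C[0,\infty)$, $g_0(0)=u_0(0)$ and $g_0'(0)=u_1(0)$.
- **(A2)** $u_0=O(x^{-1-\epsilon})$ for some $\epsilon>0$, $u_0'\in L^1(0,\infty)$ and $v_0\in W^{1,1}(0,\infty)$.
- **(A3)** $v_0'=0$ almost everywhere on the set where $\cos u_0=1$.

Condition (A3) is void when this set is null, and the equation forces it on every interval contained in the set. Other limits of $u_0$ in $2\pi\mathbb Z$ are covered by adding a constant to $u$.

The results are as follows.

1. Data of any size determine a unique solution up to a time $T^*>0$. If $T^*<\infty$, the solution stays bounded and its slope blows up.
2. The solution comes from an RH problem that has no poles and is always uniquely solvable. The quantities $u$, $u_x+u_t$, $x$ and $t$ are elementary functions of its values at $\lambda=0$ and $\lambda=i/2$.
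3. The Neumann value is produced by a convergent iteration and is characterized by the global relation. It is not needed in the sector $x\ge t$, nor anywhere in the previously excluded case $g_0\equiv\pi$. For general $g_0$ we do not obtain it in closed form.
4. An explicit smallness condition gives $T^*=\infty$, and another explicit condition gives $T^*<\infty$. For the data $u_0=Ae^{-x}$, $u_1=0$, the solution is not $C^2$ in any $\Omega_T$. Thus a theory restricted to smooth solutions misses even these data.

Standard hyperbolic theory does not give the first result. The characteristic speeds of (1.1) are $1$ and $-\cot^2(u/2)$. The second is infinite at $u=0$, so signals arrive from $x=\infty$ in arbitrarily short time. Moreover, in characteristic coordinates the line $x=0$ becomes a free boundary.

The closest recent results concern other equations. Karpenko (2026) showed that decaying solutions of the light-cone sine-Gordon equation on the right half-line are determined by their initial values, and Karpenko and Shepelsky (2026) did the same for the short pulse equation. A similar mechanism acts in our sector $x\ge t$. However, our data lie on a curve that is only asymptotically characteristic, and the associated sine-Gordon field need not be $C^1$. Huang and Lenells (2017) constructed quarter-plane sine-Gordon solutions from Dirichlet and Neumann data satisfying the global relation.

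We borrow several techniques. The removal of poles by a circle is due to Zhou (1989); see also Bilman and Miller (2019). Reconstruction at a special spectral point was used for the Camassa–Holm equation by Boutet de Monvel and Shepelsky (2008). Our treatment of the global relation adapts the Liouville argument of Bennewitz (2001). The use of conserved energies to bound the slope follows Pelinovsky and Sakovich (2010).

Section 2 introduces characteristic coordinates. Sections 3–5 treat the eigenfunctions, the spectral functions and the RH problem. The main theorem is proved in Section 6, and Section 7 deals with global solutions and singularities.

## 2 Characteristic coordinates

Set

$$\theta_0=\arctan v_0,\qquad p(x)=\frac12\int_0^x(1-\cos u_0)\sec\theta_0\,dx',\qquad y_\infty=p(\infty)<\infty .$$

For $\eta\ge0$, define

$$Y(\eta)=p(2\eta),\qquad E(\eta)=y_\infty-Y(\eta),\qquad \rho(\eta)=\int_0^\infty\Bigl(\frac{2E(\eta+\sigma)}{\sigma}\Bigr)^{1/2}d\sigma .$$

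By (A2), $E(\eta)=O(\eta^{-1-2\epsilon})$. Hence $\rho$ is finite and decreases to zero.

We shall use the system

$$u_y=\sin\theta,\qquad \theta_\eta=\sin u, \tag{2.1}$$

which appears in Matsuno (2010). Let $T\ge0$ and $\eta_0=-T/2$. Continue $Y$ to $[\eta_0,0]$ by an unknown $C^1$ function vanishing at $0$. Let $Z$ be a bounded nondecreasing $C^1$ function with $Z>Y$ for $\eta>\eta_0$, and put

$$G=\{(y,\eta):\eta\ge\eta_0,\ Y(\eta)\le y\le Z(\eta)\}.$$

We write $\Gamma$ for the curve $y=Y(\eta)$ and $\Gamma_+$ for its part in $\eta\ge0$. Lines $\eta=\mathrm{const}$ are called horizontal.

A *characteristic solution* in $G$ is a continuous pair $(u,\theta)$ satisfying (2.1) such that $\theta\to0$ uniformly as $\eta\to\infty$ and, on $\Gamma$,

$$\begin{aligned}
&u=u_0(2\eta),\quad \theta=\theta_0(2\eta), &&\eta\ge0,\\
&u=g_0(-2\eta),\quad |\theta|<\pi/2,\quad Y'=-(1+\cos u)\sec\theta, &&\eta\le0.
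\end{aligned}\tag{2.2}$$

By (2.1), the form

$$d\xi=\cos\theta\,dy+\cos u\,d\eta \tag{2.3}$$

is closed. We normalize $\xi(0,0)=0$ and set $x=\xi+\eta$, $t=\xi-\eta$. Then (2.2) gives $\xi=|\eta|$ on $\Gamma$.

**Lemma 2.1.** *For $T>0$, solutions in $\Omega_T$ correspond to characteristic solutions with $|\theta|<\pi/2$ in $G$ and $t=T$ on the curve $y=Z(\eta)$. Under this correspondence, $u_x+u_t=\tan\theta$.*

*Proof.* Let $u$ be a solution, and put $v=u_\xi=\tan\theta$ with $|\theta|<\pi/2$. Equation (1.2) says that

$$d\bigl[v(d\xi-\cos u\,d\eta)\bigr]=\sin u\,d\eta\wedge d\xi \tag{2.4}$$

in the weak sense. This identity is invariant under $C^1$ changes of variables.

Near an interior point, the flow of $d\xi/d\eta=\cos u$ gives $C^1$ coordinates $(z,\eta)$ in which

$$d\xi-\cos u\,d\eta=j\,dz,\qquad j>0,\qquad j_\eta=-jv\sin u .$$

Then (2.4) reads $(vj)_\eta=j\sin u$. It follows that $\theta_\eta=\sin u$ and $(j\sec\theta)_\eta=0$. Therefore

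$$dy=\sec\theta\,(d\xi-\cos u\,d\eta)=\tfrac12\sec\theta\,\bigl[(1-\cos u)\,dx+(1+\cos u)\,dt\bigr]$$

defines $y\in C^1(\Omega_T)$ with $y(0,0)=0$. Since $y_\xi=\sec\theta\ge1$ and $\sec\theta$ is bounded, the map $(x,t)\mapsto(y,\eta)$ is a diffeomorphism onto a region $G$ as above. Equations (2.1) hold in its interior, and by continuity on its boundary. Conditions (2.2) are immediate.

Conversely, differentiating $u=u|_\Gamma+\int_Y^y\sin\theta\,dy'$ gives

$$u_\eta=\frac{d}{d\eta}\bigl(u|_\Gamma\bigr)-Y'\sin\theta|_\Gamma+\int_Y^y\cos\theta\sin u\,dy' .$$

The jump of this expression at $\eta=0$ is $2\bigl(u_0'(0)+g_0'(0)-v_0(0)\bigr)$, which vanishes by (A1). So $u\in C^1(G)$. As $\xi_y=\cos\theta>0$, the map $(y,\eta)\mapsto(x,t)$ is a diffeomorphism onto $\Omega_T$, and $u_\xi=\tan\theta$. Finally, (2.4) is the identity $d[\sin\theta\,dy]=\cos\theta\sin u\,d\eta\wedge dy$. ∎

The function $H=y-t$ satisfies

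$$dH=(1-\cos\theta)\,dy+(1-\cos u)\,d\eta . \tag{2.5}$$

Its monotonicity will replace any assumption on the rate of decay of the solution. We combine it with the following Copson-type inequality, which holds for $f\ge0$ by Cauchy–Schwarz:

$$\int_0^\infty f=\int_0^\infty\!\!\int_\sigma^\infty\frac{f(\sigma')}{\sigma'}\,d\sigma'\,d\sigma\le\int_0^\infty\Bigl(\frac1\sigma\int_\sigma^\infty f^2\Bigr)^{1/2}d\sigma . \tag{2.6}$$

**Lemma 2.2.** *Every characteristic solution satisfies $H\le y_\infty$ in $G$. If $(y,\eta)\in G$, $y\ge y_\infty$ and $\eta\ge0$, then*

$$\int_\eta^\infty2\Bigl|\sin\frac{u(y,\eta')}{2}\Bigr|\,d\eta'\le\rho(\eta).$$

*Proof.* We have $H=Y$ on $\Gamma_+$. Since $G$ has bounded width and $\theta\to0$, it follows that $H\to y_\infty$ uniformly as $\eta\to\infty$. Every point of $G$ can be joined to $\eta=\infty$ by a path on which $y$ and $\eta$ are nondecreasing: move horizontally to the curve $y=Z(\eta)$ and follow it. Hence $H\le y_\infty$.

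For $\eta\ge0$ we also have $H\ge Y(\eta)$. Thus $\int_\eta^\infty(1-\cos u)\,d\eta'\le E(\eta)$ on every vertical ray in $G\cap\{\eta\ge0\}$. Now apply (2.6) to $2|\sin(u/2)|$, whose square is $2(1-\cos u)$. ∎

## 3 Bounded and analytic eigenfunctions

In Sections 3–5 we fix a characteristic solution. We do not require $|\theta|<\pi/2$ away from $\Gamma$.

### 3.1 The Lax pair

Let $\sigma_j$ be the Pauli matrices and $e_1,e_2$ the standard basis of $\mathbb C^2$. Put

$$R(\alpha)=e^{i\alpha\sigma_1/2},\qquad n(\alpha)=R(\alpha)\sigma_3R(-\alpha)=\cos\alpha\,\sigma_3+\sin\alpha\,\sigma_2 .$$

In the coordinates $(y,\eta)$, the Lax pair of Lenells and Fokas (2010) becomes

$$\Psi_y=U\Psi,\quad U=-i\lambda\,n(-\theta)+\tfrac i2\sin\theta\,\sigma_1;\qquad
\Psi_\eta=V\Psi,\quad V=\tfrac{i}{4\lambda}\,n(u)-\tfrac i2\sin u\,\sigma_1. \tag{3.1}$$

These coefficients contain no derivatives. By (2.1), $U_\eta$ and $V_y$ are continuous and $U_\eta-V_y+[U,V]=0$. Hence (3.1) has a unique $C^1$ solution with $\Psi(0,0,\lambda)=I$. It is analytic for $\lambda\ne0$, has determinant one, and satisfies $\Psi(\bar\lambda)^\dagger=\Psi(\lambda)^{-1}$.

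At $\lambda=i/2$, both $U$ and $V$ are upper triangular, with first diagonal entries $\frac12\cos\theta$ and $\frac12\cos u$. Therefore

$$\Psi(y,\eta,i/2)\,e_1=e^{\xi/2}e_1. \tag{3.2}$$

The Hermitian parts of $U$ and $V$ have norms $|\operatorname{Im}\lambda|$ and $|\operatorname{Im}\lambda|/(4|\lambda|^2)$. So every nonzero vector solution $\psi$ of (3.1) satisfies, along any path,

$$\bigl|d\log|\psi|\bigr|\le|\operatorname{Im}\lambda|\Bigl(|dy|+\frac{|d\eta|}{4|\lambda|^2}\Bigr). \tag{3.3}$$

Compare this with the phase

$$\varphi=\lambda y-\frac{\eta}{4\lambda},\qquad \operatorname{Im}\varphi=\operatorname{Im}\lambda\,\Bigl(y+\frac{\eta}{4|\lambda|^2}\Bigr).$$

### 3.2 The eigenfunction normalized at $x=\infty$

Let $\operatorname{Im}\lambda\ge0$ and $\lambda\ne0$. The form $W=U\,dy+V\,d\eta+i\sigma_3\,d\varphi$ is integrable along $\Gamma_+$, and $\operatorname{Im}\varphi$ is nondecreasing there. Hence the Volterra equation

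$$\mu(\eta)=e_2-\int_\eta^\infty\begin{pmatrix}e^{2i(\varphi(\eta')-\varphi(\eta))}&0\\0&1\end{pmatrix}(W\mu)(\eta') \tag{3.4}$$

on $\Gamma_+$ has a unique bounded solution. It is analytic for $\operatorname{Im}\lambda>0$ and continuous up to $\mathbb R\setminus\{0\}$. Let $s(\lambda)$ be its value at the origin, and extend $\mu$ to $G$ by

$$\mu=e^{-i\varphi}\Psi s .$$

**Lemma 3.1.** *At every point of $G$ we have $|\mu|\le1$, with equality for real $\lambda$. Moreover, in the closed upper half-plane,*

$$\mu\to R(-\theta)e_2\quad(\lambda\to\infty),\qquad \mu\to R(u)e_2\quad(\lambda\to0).$$

*Proof.* On horizontal lines, $\mu_y=-i\lambda(\sigma_3+I)\mu+O(\theta)\mu$. Since $G$ has bounded width, for fixed $\lambda$ we get $\mu\to e_2$ uniformly as $\eta\to\infty$. By (3.3), $|\mu|$ is nondecreasing along the paths used in Lemma 2.2, and it is constant if $\lambda$ is real. This proves the first assertion.

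*The limits on $\Gamma$.* Primes denote $\eta$-derivatives along $\Gamma$. On $\Gamma_+$, the vector $f=R(\theta)\mu$ satisfies

$$f'=-i\varphi'(\sigma_3+I)f+(iq\sigma_1+B)f, \tag{3.5}$$

where

$$q=\tfrac12(\theta'+Y'\sin\theta-\sin u),\qquad B=\tfrac{i}{4\lambda}\bigl(n(u+\theta)-\sigma_3\bigr).$$

By (A2), $q\in L^1$ and $\|B\|_{L^1}=O(1/\lambda)$. Thus $f_2$ has uniformly bounded variation for $|\lambda|\ge1$, and

$$f_1(\eta)=-i\int_\eta^\infty e^{2i\lambda(Y(\eta')-Y(\eta))}e^{-i(\eta'-\eta)/(2\lambda)}\,qf_2\,d\eta'+O(1/\lambda).$$

By (A3), $q$ vanishes almost everywhere on $\{Y'=0\}$. So $q$ is an $L^1$ limit of functions $\tilde qY'$ with $\tilde q\in C^1_c$. For such a function, integration by parts in the first exponential shows that the integral is $O(1/\lambda)$. Hence $f_1\to0$ uniformly as $\lambda\to\infty$, and then $f_2\to1$ by (3.5).

For $\lambda\to0$, take $f=R(-u)\mu$ on the whole of $\Gamma$. It satisfies (3.5) with

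$$q=\tfrac12(-u'+Y'\sin\theta-\sin u)\in L^1,\qquad B=-i\lambda Y'\bigl(n(-u-\theta)-\sigma_3\bigr).$$

Now $\|B\|_{L^1}=O(\lambda)$, and the first exponential and its total variation are bounded for $|\lambda|\le1$. Approximate $q$ by $C_c^1$ functions and integrate by parts in the second exponential. This again gives $f\to e_2$.

*The limits in $G$.* As $\lambda\to0$, $U\to\frac i2u_y\sigma_1$ uniformly. So the relation $R(-u)\mu\to e_2$ propagates from $\Gamma$ along horizontal segments.

As $\lambda\to\infty$, $V\to-\frac i2\theta_\eta\sigma_1$ uniformly. So the values of $R(\theta)\mu$ at the two ends of a vertical segment differ by $o(1)$. If $y<y_\infty$, the upward vertical through $(y,\eta)$ meets $\Gamma_+$, and we are done. If $y\ge y_\infty$, this vertical stays in $G$, and $\mu$ satisfies (3.4) along it. Lemma 2.2 then gives $|\mu(y,\eta',\lambda)-e_2|\le\rho(\eta')$ for $|\lambda|\ge\frac12$ and $\eta'\ge0$. Let first $\lambda$ and then $\eta'$ tend to infinity. ∎

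## 4 Spectral functions

The vector $s(\lambda)$ depends only on $u_0$ and $u_1$. The boundary values enter through

$$S(\lambda)=\Psi(Y(\eta_0),\eta_0,\lambda),\qquad \varphi_0=\lambda Y(\eta_0)-\frac{\eta_0}{4\lambda}.$$

On the boundary write $\tan\theta=g_1+g_0'$, so that $g_1=u_x(0,\cdot)$ for a solution of (1.1). Then $S$ is the value at $t=T$ of the solution of

$$\frac{d\Psi}{dt}=\tfrac12\bigl[(1+\cos g_0)\sec\theta\;U-V\bigr]\Psi,\qquad\Psi|_{t=0}=I. \tag{4.1}$$

Define

$$w_\infty=R(-\theta_0(0))e_1,\qquad w_0=e^{-i\varphi_0}S^{-1}R(g_0(T))e_1,$$

$$d_\infty=\det(w_\infty,s),\qquad d_0=\det(w_0,s).$$

**Proposition 4.1.** *The functions $d_\infty$ and $d_0$ are analytic for $\operatorname{Im}\lambda>0$ and continuous up to $\mathbb R\setminus\{0\}$. In the closed upper half-plane:*

1. *$d_\infty\to1$ as $\lambda\to\infty$, and $d_0\to1$ as $\lambda\to0$.*
2. *Along the real axis, $s^\dagger w_\infty\to0$ as $\lambda\to\infty$, and $s^\dagger w_0\to0$ as $\lambda\to0$.*
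3. *$|e^{-i\varphi_0}Ss|\le1$.*

*Proof.* The vectors $s$ and $e^{-i\varphi_0}Ss$ are the values of $\mu$ at the origin and at $(Y(\eta_0),\eta_0)$. Apply Lemma 3.1 at these two points, using that $\det S=1$ and that $S$ is unitary for real $\lambda$. ∎

If $T=0$, then $w_0=R(u_0(0))e_1$. If $g_0\equiv\pi$, then $Y\equiv0$ on $[\eta_0,0]$ and $S=e^{iT\sigma_3/(8\lambda)}$, so $w_0=ie_2$ for every $T$. In both cases all the spectral data are determined by $u_0$ and $u_1$.

## 5 The Riemann–Hilbert problem

By Proposition 4.1, we can choose $0<r_0<\frac12<r_\infty$ so that $|d_\infty|\ge\frac12$ in $D_\infty$ and $|d_0|\ge\frac12$ in $D_0$, where

$$D_\infty=\{\operatorname{Im}\lambda>0,\ |\lambda|>r_\infty\},\qquad D_0=\{\operatorname{Im}\lambda>0,\ |\lambda|<r_0\}.$$

Define a matrix of determinant one by

$$C(\lambda)=\begin{cases}(w_\infty/d_\infty,\ s),&\lambda\in D_\infty,\\ (w_0/d_0,\ s),&\lambda\in D_0,\\ I,&r_0<|\lambda|<r_\infty,\end{cases}$$

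and extend it to the lower half-plane by $C(\lambda)^{-1}=C(\bar\lambda)^\dagger$. Let $\Sigma$ consist of the circles $|\lambda|=r_0$ and $|\lambda|=r_\infty$, together with the part of $\mathbb R$ outside the annulus between them. Orient $\Sigma$ in any way and put $J=C_+^{-1}C_-$.

On the circles, $J=C^{\pm1}$. On the real part of $\Sigma$, with the upper half-plane on the $+$ side,

$$J=\begin{pmatrix}1&-\bar\kappa\\-\kappa&1+|\kappa|^2\end{pmatrix},$$

where $\kappa=s^\dagger w_\infty/d_\infty$ for $|\lambda|>r_\infty$ and $\kappa=s^\dagger w_0/d_0$ for $|\lambda|<r_0$.

**RH problem.** Find a bounded analytic matrix $M(y,\eta,\cdot)$ on $\mathbb C\setminus\Sigma$, with continuous boundary values away from $0$ and the four junction points, such that

$$M_-=M_+\,e^{-i\varphi\sigma_3}J(\lambda)\,e^{i\varphi\sigma_3}\quad\text{on }\Sigma,\qquad M\to I\quad\text{as }\lambda\to\infty. \tag{5.1}$$

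**Theorem 5.1.** *For every $(y,\eta)\in G$, the RH problem has exactly one solution, and this solution has a limit at $\lambda=0$. With $F(\lambda)=M_{11}+M_{21}$,*

$$\begin{aligned}
t&=y+2\log|F(i/2)|,& x&=t+2\eta,\\
e^{i\theta/2}&=\frac{F(i/2)}{|F(i/2)|},& e^{iu/2}&=F(0)\,\frac{|F(i/2)|}{F(i/2)}.
\end{aligned}\tag{5.2}$$

*Proof.* We show that the solution is

$$M=R(\theta)\,\Psi\,C\,e^{i\varphi\sigma_3}. \tag{5.3}$$

This matrix is sectionally analytic, has determinant one, and has the required jump. It is clearly bounded in the annulus. By symmetry, it remains to study it in $D_\infty$ and $D_0$. There the second column of $R(-\theta)M$ is $\mu$, which is bounded. Call the first column $\nu$.

In $D_\infty$, join the origin to $(y,\eta)$ by following $\Gamma$ to height $\eta$ and then moving horizontally. The coordinate $y$ is nondecreasing on this path, so (3.3) gives

$$|\nu|=\frac{|e^{i\varphi}\Psi w_\infty|}{|d_\infty|}\le2\exp\frac{|\eta|\operatorname{Im}\lambda}{2|\lambda|^2}.$$

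In $D_0$, use the same kind of path, starting from $(Y(\eta_0),\eta_0)$. Now $\eta$ is nondecreasing, and (3.3) gives $|\nu|\le2e^{\ell\operatorname{Im}\lambda}$ with $\ell$ independent of $\lambda$. Thus $M$ is bounded.

For real $\lambda$ we have $|\mu|=1$, $\det(\nu,\mu)=1$ and $|\mu^\dagger\nu|=|\kappa|$. By Proposition 4.1, $\kappa\to0$ at $0$ and at $\pm\infty$. Lemma 3.1 therefore shows that, along the real axis,

$$\nu\to R(-\theta)e_1\quad(\lambda\to\pm\infty),\qquad \nu\to R(u)e_1\quad(\lambda\to\pm0).$$

Since $\nu$ is bounded and analytic, the Phragmén–Lindelöf theorem extends these limits to $D_\infty$ and $D_0$. Hence $M(\infty)=I$ and $M(0)=R(u+\theta)$.

If $\tilde M$ is another solution, then $\tilde MM^{-1}$ is bounded and has no jumps. By Liouville's theorem it equals $I$.

Finally, $M(0)=R(u+\theta)$ gives $F(0)=e^{i(u+\theta)/2}$. Equations (3.2) and (5.3) give

$$M(i/2)e_1=e^{(\xi-\eta-y)/2}R(\theta)e_1,$$

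so $F(i/2)=e^{(t-y+i\theta)/2}$. This proves (5.2). ∎

The branches of $u$ and $\theta$ in (5.2) are fixed by continuity from $\Gamma$.

## 6 The Dirichlet problem

We need one elementary existence statement.

**Lemma 6.1.** *Let $X:[\eta_1,\eta_2]\to[y_1,y_2]$, $f$ and $h$ be continuous. Then the system*

$$u=f(\eta)+\int_{\min(y,X(\eta))}^y\sin\theta\,dy',\qquad \theta=h(y)-\int_\eta^{\eta_2}\sin u\,d\eta' \tag{6.1}$$

*has a unique continuous solution on $[y_1,y_2]\times[\eta_1,\eta_2]$. The same holds with $\eta_2$ replaced by $\eta_1$ in the last integral.*

*Proof.* After eliminating $\theta$, the right-hand side is a contraction with constant $\frac14$ in the norm $\sup e^{2(\eta-y)}|u|$. In the second case use the weight $e^{-2(\eta+y)}$. ∎

We now come to the main result.

**Theorem 6.2.** *Assume (A1)–(A3). There is $T^*\in(0,\infty]$ with the following properties.*

**(a)** *For $0<T<T^*$, the problem (1.1), (1.3) has exactly one solution in $\Omega_T$.*

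**(b)** *If $T^*<\infty$, then $u$ is bounded and $u_x+u_t$ is unbounded on $0\le t<T^*$.*

**(c)** *The solution and $u_x+u_t=\tan\theta$ are given by (5.2), where $\eta\ge-T/2$ and $y$ increases from $Y(\eta)$ until $t=T$. In the sector $x\ge t$, one may use the RH problem for $T=0$, which involves only $u_0$ and $u_1$. If $g_0\equiv\pi$, one may use it everywhere.*

**(d)** *Let $T<T^*$. Let $g_1\in C[0,T]$ satisfy $g_1(0)=u_0'(0)$ and be constant on every interval where $\cos g_0=-1$. Compute $L=Y(-T/2)$ and $S$ from $g_0,g_1$ by (2.2) and (4.1). Then $g_1=u_x(0,\cdot)$ if and only if the global relation holds:*

$$e^{-i\lambda L}S(\lambda)s(\lambda)=O(1),\qquad\lambda\to\infty,\quad\operatorname{Im}\lambda>0. \tag{6.2}$$

*Proof.* **Step 1: existence for $\eta\ge0$.** By (A3), the function

$$\beta(\eta)=\theta_0(2\eta)+\int_\eta^\infty\sin u_0(2\eta')\,d\eta'$$

is constant on each interval where $Y$ is constant. It also tends to zero at infinity. Hence $\beta=h\circ Y$ for a continuous function $h$ on $[0,\infty)$ that vanishes on $[y_\infty,\infty)$.

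For $N\ge1$, define $h_N=h-\int_N^\infty\sin u_0(2\eta')\,d\eta'$ on $[0,Y(N)]$. Set $h_N=0$ beyond $Y(N)+N^{-3}$, and interpolate linearly in between. Then $h_N\to h$ uniformly.

Let $(u^N,\theta^N)$ solve (6.1) on $[0,\infty)\times[0,N]$ with $X=Y$, $f=u_0(2\eta)$ and $h_N$ in place of $h$. For $y\le Y(\eta)$ we have $u^N=u_0(2\eta)$. It follows that $\theta^N=\theta_0(2\eta)$ on $\Gamma_+$, and (2.1) holds for $y\ge Y(\eta)$.

Put

$$H^N=Y(\eta)+\int_{\min(y,Y(\eta))}^y(1-\cos\theta^N)\,dy'.$$

For $y>Y(\eta)$, we have $H^N_\eta=1-\cos u^N$, as in (2.5). For $y<Y(\eta)$, we have $H^N_\eta=Y'\ge1-\cos u^N$. On a level set of $Y$, $\cos u^N=1$ almost everywhere. Since $H^N(y,N)\le Y(N)+2N^{-3}$, we obtain, for every $y\ge0$,

$$\int_\eta^N(1-\cos u^N)\,d\eta'\le E(\eta)+2N^{-3}. \tag{6.3}$$

By (2.6), this implies

$$\int_\eta^N|\sin u^N|\,d\eta'\le\rho(\eta)+4/N. \tag{6.4}$$

The functions $u^N$ are $1$-Lipschitz in $y$. Because $|\theta^N_\eta|\le1$, the first equation in (6.1) shows that they are also locally equicontinuous in $\eta$. A subsequence therefore converges locally uniformly to a function $u$. By (6.4), the corresponding $\theta^N$ converge locally uniformly to

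$$\theta=h(y)-\int_\eta^\infty\sin u\,d\eta'. \tag{6.5}$$

The pair $(u,\theta)$ satisfies (2.1) for $y\ge Y(\eta)$ and takes the required values on $\Gamma_+$. In this region,

$$|\theta(y,\eta)|\le\sup_{y'\ge Y(\eta)}|h(y')|+\rho(\eta)\to0\qquad(\eta\to\infty). \tag{6.6}$$

**Step 2: the free boundary.** Put $\vartheta=\theta(\cdot,0)$. Choose $\ell,c>0$ so that $\cos\vartheta\ge2c$ on $[0,\ell]$. Then choose

$$0<\delta<\min\{c,\ c\ell,\ (\ell+1/c)^{-1}\}.$$

For a function $u\in C([0,\ell]\times[-\delta,0])$ that is $1$-Lipschitz in $y$, define

$$\theta[u]=\vartheta(y)-\int_\eta^0\sin u\,d\eta',\qquad x[u]=\int_0^y\cos\vartheta\,dy'-\int_\eta^0(1+\cos u)\,d\eta'.$$

The function $x[u]$ increases in $y$ with slope at least $c$. It is nonpositive at $y=0$ and positive at $y=\ell$. Its zero $Y[u](\eta)$ is therefore unique, continuous and nonincreasing in $\eta$. Set

$$\mathcal Tu=g_0(-2\eta)+\int_{\min(y,Y[u](\eta))}^y\sin\theta[u]\,dy'. \tag{6.7}$$

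In the supremum norm, $\theta[u]$ and $Y[u]$ are Lipschitz functions of $u$ with constants $\delta$ and $\delta/c$. So $\mathcal T$ is a contraction with constant $\delta(\ell+1/c)<1$.

The fixed point satisfies (2.1) for $y\ge Y(\eta)$. In that region $x_y=\cos\theta\ge c$ and $x_\eta=1+\cos u$. Hence $Y\in C^1$ and (2.2) holds. Lemma 6.1 extends the solution to all $y>\ell$.

We now repeat the construction from $\eta=-\delta$, and so on. This gives a solution on a maximal region

$$G^*=\{\eta>-\tau^*,\ y\ge Y(\eta)\}.$$

If $\tau^*<\infty$, then $\cos\theta$ is not bounded away from zero on $\Gamma$. Otherwise $Y$, $\theta$ and $u$ would extend continuously to $\eta=-\tau^*$, and we could continue.

This construction also gives uniqueness for $\eta\le0$. Take any characteristic solution with the same values on $\eta=0$, and extend $u$ by $g_0(-2\eta)$ to $y<Y(\eta)$. For small $\ell$ and $\delta$, the result is a fixed point of $\mathcal T$. So the two solutions agree for $y\le\ell$, $-\delta\le\eta\le0$. For a point $(y,\eta)\in G$ with $y>\ell$ and $-\delta\le\eta\le0$, the rectangle $[\ell,y]\times[\eta,0]$ lies in $G$, and Lemma 6.1 gives agreement there. Continuation in $\eta$ completes the argument.

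**Step 3: return to $(x,t)$.** Lemma 2.2, applied to the parts of $G^*$ of bounded width, gives $y\le t+y_\infty$. Let $T^*$ be the supremum of those $T<2\tau^*$ with the following property: on every horizontal line $\eta\ge-T/2$, the function $t$ reaches the value $T$, starting from $\Gamma$, along a closed segment on which $|\theta|<\pi/2$.

By (6.6), this requirement is met for large $\eta$. On compact parts of $\Gamma$ it is met for small $T$, by continuity. So $T^*>0$.

For $T<T^*$, let $Z(\eta)$ be the right endpoint of the segment. By the implicit function theorem, $Z'=(1-\cos u)\sec\theta\ge0$. Also $Z\le T+y_\infty$. Lemma 2.1 now gives a solution in $\Omega_T$.

Suppose $T^*<\infty$. Then $u$ is bounded for $t<T^*$, because $|u-u|_\Gamma|\le y\le T^*+y_\infty$. If $u_x+u_t$ were also bounded, Step 2 would give $T^*<2\tau^*$. The function $\theta$ is uniformly continuous on each set $G^*\cap\{\eta\ge\eta_1,\ y\le y_1\}$ with $\eta_1>-\tau^*$. All the segments could therefore be prolonged by a fixed amount, contradicting the definition of $T^*$. This proves (b).

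**Step 4: uniqueness and representation.** By Lemma 2.1, any solution in $\Omega_T$ gives a characteristic solution. Its restriction to $\eta\ge0$ is a characteristic solution with $T=0$. Theorem 5.1 expresses this restriction through an RH problem that depends only on $u_0$ and $u_1$. Hence it coincides with the solution of Step 1. Step 2 gives agreement for $\eta\le0$, which proves (a). Part (c) follows from Theorem 5.1 and the last paragraph of Section 4.

**Step 5: the global relation.** The true Neumann value satisfies (6.2) by Proposition 4.1.

Conversely, assume (6.2). Let $\tilde Y$ and $\tilde\theta=\arctan(g_1+g_0')$ be the boundary curve and boundary angle determined by $g_1$. By hypothesis,

$$\tilde\theta-\int_{\eta_0}^\eta\sin g_0(-2\eta')\,d\eta'$$

is a continuous function of $\tilde Y(\eta)$. Use this function as $h$ in the second form of Lemma 6.1, with $X=\tilde Y$ and $f=g_0(-2\eta)$. We obtain a solution $(\tilde u,\tilde\theta)$ of (2.1) in $\{\eta_0\le\eta\le0,\ \tilde Y(\eta)\le y\le L\}$ with the prescribed boundary values. Its eigenfunction $\tilde\Psi$, normalized at the origin, equals $S$ at $(L,\eta_0)$.

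Fix $y\in[0,L]$. Apply (3.3) on the path from $(L,\eta_0)$ through $(L,0)$ to $(y,0)$. Together with (6.2), this shows that $e^{-i\lambda y}\tilde\Psi(y,0,\lambda)s$ is bounded in $D_\infty$. By (3.3), so is $e^{i\lambda y}\tilde\Psi(y,0,\lambda)w_\infty$.

Thus $\tilde\Psi(y,0,\lambda)Ce^{i\lambda y\sigma_3}$ is bounded in $D_\infty$ and has determinant one. The same is true with $\Psi$ in place of $\tilde\Psi$. By symmetry, the entire function

$$\Lambda(\lambda)=\tilde\Psi(y,0,\lambda)\Psi(y,0,\lambda)^{-1}$$

is bounded, and hence constant. Evaluation at real $\lambda$ shows that $\Lambda\in SU(2)$. Evaluation at $i/2$ shows that $\Lambda e_1$ is a positive multiple of $e_1$. So $\Lambda=I$.

Differentiating in $y$ gives $\tilde\theta(y,0)=\theta(y,0)$ modulo $2\pi$. The two functions agree at $y=0$, so they agree on $[0,L]$. Extend $(\tilde u,\tilde\theta)$ to $y>L$ by Lemma 6.1, with $h=\vartheta$. The uniqueness in Step 2 then gives $\tilde\theta=\theta$ on the boundary, that is, $g_1=u_x(0,\cdot)$. ∎

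Given the solution on the line $x=t$, which the initial data determine, the iteration (6.7) computes the Neumann value

$$u_x(0,t)=\tan\theta\bigl(Y(-t/2),-t/2\bigr)-g_0'(t).$$

## 7 Global solutions and singularities

The next theorem imposes no bound on the derivative of $g_0$. We do not claim that its constants are optimal.

**Theorem 7.1.** *Assume (A1)–(A3), $|u_0'+u_1|\le1$, and*

$$\int_0^\infty(1+x^2)(1-\cos u_0)\sqrt{1+(u_0'+u_1)^2}\,dx+\int_0^\infty(1-\cos g_0)\,dt\le\frac12 .$$

*Then $T^*=\infty$, and $u_x+u_t$ is bounded in the quarter plane.*

*Proof.* Put $m_2=\int_0^\infty x^2\,dp$ and $\gamma=\frac12\int_0^\infty(1-\cos g_0)\,dt$. The hypothesis says that $y_\infty+m_2+\gamma\le\frac14$. By Steps 2 and 3, it suffices to bound $\cos\theta$ away from zero on $G^*$.

Multiplying (6.3) by $8\eta$ and integrating gives

$$\int_0^N4\eta^2(1-\cos u^N)\,d\eta\le m_2+8/N. \tag{7.1}$$

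Hence $\int_0^\infty(1+4\eta^2)(1-\cos u)\,d\eta\le\frac14$ for every $y$. By Cauchy–Schwarz,

$$\int_0^\infty|\sin u|\,d\eta\le\sqrt{\pi/8}<0.63.$$

So $|\theta|\le\pi/4+0.63$ for $\eta\ge0$.

For $\eta<0$, (2.2) gives $Y(\eta)\ge2|\eta|-\gamma$. Let $y_1=y_\infty+0.01$. Points of $G^*$ with $\eta<0$ and $y\le y_1$ therefore have $|\eta|\le0.13$. At such points, $|\theta|\le\pi/4+0.76<\pi/2$.

For $y\ge y_1$ we use the conservation law

$$P_\eta=Q_y,\qquad P=\tfrac12(\theta_y^2+\sin^2\theta),\qquad Q=1-\cos u\cos\theta .$$

Note that $0\le Q\le(1-\cos u)+(1-\cos\theta)$. For large $N$, we have $\theta^N=-\int_\eta^N\sin u^N\,d\eta'$ when $y\ge y_1$, and this function is $C^1$. Hardy's inequality and (7.1) give

$$\int_0^N(1-\cos\theta^N)\,d\eta\le2\int_0^N\eta^2\sin^2u^N\,d\eta\le m_2+8/N .$$

Since $P^N(y,N)=0$ for $y\ge y_1$, the conservation law and (6.3) yield

$$\int_{y_1}^\infty P^N(y,0)\,dy\le\int_0^NQ^N(y_1,\eta)\,d\eta\le y_\infty+m_2+o(1).$$

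By weak lower semicontinuity, $\vartheta'\in L^2(y_1,\infty)$ and $\int_{y_1}^\infty P(y,0)\,dy\le y_\infty+m_2$.

For $\eta<0$ we have $\theta_y=\vartheta'-\int_\eta^0\cos u\sin\theta\,d\eta'$. So the conservation law holds on almost every vertical line with $y>y_1$, and we may integrate it over the part of $G^*$ with $y\ge y_1$ between the levels $\eta$ and $0$. The flux at large $y$ has a favorable sign. The influx through $y=y_1$ is at most $2\times0.13$. On $\Gamma$, dropping the term $\theta_y^2$, the influx density satisfies

$$Q-P|Y'|\le1-\frac{1+\cos u}{2\cos\theta}+\frac{(1-\cos u)\cos\theta}{2}\le1-\cos u .$$

Its total contribution is thus at most $\gamma$. Consequently,

$$\int_{\max(y_1,Y(\eta))}^\infty P(y,\eta)\,dy\le y_\infty+m_2+\gamma+0.26\le0.51 .$$

By (2.5) and Lemma 2.2, $1-\cos\theta$ is integrable in $y$. Since $|\partial_y\cos\theta|\le P$, it follows that $1-\cos\theta\le0.51$ in the remaining region. ∎

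**Proposition 7.2.** *Suppose that, for some $0\le x_1<x_2$,*

$$\Bigl|\theta_0(x_2)-\frac12\int_{x_1}^{x_2}\sin u_0\,dx\Bigr|\ge\frac\pi2+\frac12\int_{x_1}^{x_2}\bigl(p(x_2)-p(x)\bigr)\,dx .$$

*Then $T^*\le p(x_2)-p(x_1)$, whatever the boundary data.*

*Proof.* On the vertical line $y=p(x_2)$, we have $|u-u_0(2\eta)|\le p(x_2)-p(2\eta)$ for $0\le\eta\le x_2/2$. Integrating $\theta_\eta=\sin u$ gives $|\theta(p(x_2),x_1/2)|\ge\pi/2$. On the horizontal segment from $\Gamma$ to this point, $t\le p(x_2)-p(x_1)$. The claim follows from the definition of $T^*$. ∎

For an example, take a Schwartz function $0<u_0\le\pi/2$ that equals $\pi/2$ on $[0,1]$. Let $v_0$ be a smooth spike of width $A^{-2}$ with extreme value $v_0(1)=-A$. With $x_1=0$ and $x_2=1$, the two sides of the inequality tend to $\frac\pi2+\frac12$ and $\frac\pi2+\frac18$ as $A\to\infty$.

Finally, we show that the class $C^1$ cannot be replaced by $C^2$.

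**Proposition 7.3.** *Let $u_0=Ae^{-x}$ with $0<A<2\pi$, let $u_1=0$, and let $g_0$ satisfy (A1). Then, for every $0<T<T^*$, the function $u_x+u_t$ fails to be locally Lipschitz in the interior of $\Omega_T$.*

*Proof.* As $\eta\to\infty$, we have $E(\eta)\sim\frac18A^2e^{-4\eta}$ and $\beta(\eta)\sim-\frac12Ae^{-2\eta}$. Therefore

$$h(y)\sim-\sqrt{2(y_\infty-y)},\qquad y\uparrow y_\infty .$$

Also $\rho(\eta)=O(e^{-2\eta})$. By (6.6), the function $u(\cdot,\eta)$ of Step 1 has Lipschitz constant $O(e^{-2\eta})$. By (6.5), $\theta-h$ is then Lipschitz in $y$. So $\theta(\cdot,\eta)$ has a square-root singularity at $y=y_\infty$.

For large $\eta$, the point $(y_\infty,\eta)$ has $x>0$ and $0<t\le E(\eta)<T$. Since $(y,\eta)$ are $C^1$ coordinates and $u_x+u_t=\tan\theta$, the claim follows. ∎

For small $A$ and $g_0=Ae^{-t^2}$, Theorem 7.1 applies to these data. The solution is then global and $C^1$, and it carries a singularity that enters from $x=\infty$ immediately after $t=0$.
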